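\documentclass[12pt]{amsart}
\usepackage{a4wide,mathrsfs,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\title{Entropy times mass for multidimensional continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the product of the entropy and the mass of the natural extension of a multidimensional continued fraction algorithm with finitely many unimodular branches. Under a mild regularity condition, the product is a sum of values of the invariant density at the integer points of cones of codimension two. In dimension two, it is a rational multiple of $\zeta(3)$ whenever the natural extension has finite mass and its fibers are rational polygons. In every dimension, it stays constant when the cuts of the algorithm move and the fibers do not. These are higher-dimensional counterparts of the identity $h(T_\alpha)\,\mu(\Omega_\alpha)=\zeta(2)$ for $\alpha$-continued fractions.
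\end{abstract}

\maketitle

\section{Introduction}

In 1977, Nakada, Ito and Tanaka \cite{NIT} realized the natural extension of the Gauss map on the unit square, with invariant measure $d\mu=(1+xy)^{-2}\,dx\,dy$. Nakada's $\alpha$-continued fractions \cite{Nakada} of 1981 deform this system. Their entropy $h(T_\alpha)$ and the mass $\mu(\Omega_\alpha)$ of their planar domain both depend on $\alpha$ in an intricate way. Luzzi and Marmi \cite{LM} conjectured in 2008 that the product of the two does not, and Kraaikamp, Schmidt and Steiner \cite{KSS} proved that
\begin{equation}\label{e:KSS}
h(T_\alpha)\,\mu(\Omega_\alpha)=\zeta(2)\qquad(0<\alpha\le1).
\end{equation}
Their proof compares $T_\alpha$ with the Gauss map through a common induced system. Arnoux and Schmidt \cite{AS13} then showed that $\Omega_\alpha$ is a cross-section of the geodesic flow on the modular surface, which identifies the product as a volume.

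In 1993, Arnoux and Nogueira \cite{AN} constructed natural extensions of the same kind for multidimensional algorithms. The method was developed by Arnoux and Labb\'e \cite{AL} and by Arnoux and Schmidt \cite{AS19}. Mercat \cite{Mercat} turned it into a procedure that finds polyhedral domains for many algorithms; see also Siukaev \cite{Siukaev}. Entropy, on the other hand, has been treated one algorithm at a time. Baldwin \cite{Baldwin} computed it for a form of Selmer's algorithm, and Berth\'e, Lhote and Vall\'ee \cite{BLV} studied it for Brun's algorithm.

We know of no general counterpart of \eqref{e:KSS} in dimension $d\ge2$. Neither explanation of \eqref{e:KSS} is available there. No distinguished algorithm plays the role of the Gauss map. Moreover, the suspension of a natural extension has dimension $2d+1$, whereas the space of unimodular lattices has dimension $d^2+2d$.

We prove that such a counterpart nevertheless exists. In dimension two, $\zeta(2)$ is replaced by a rational multiple of $\zeta(3)$. In every dimension, the product is invariant under deformations of the type that occurs along a synchronizing interval in \cite{KSS}. Both facts follow from one formula, which requires neither ergodicity nor a Markov property. Precise statements are given in Section~\ref{s:results}.

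Our results are less complete than \eqref{e:KSS} in two respects. Rationality is proved only for polygonal fibers, and constancy only for fixed fibers. Also, we treat finitely many branches, which excludes the Jacobi--Perron algorithm.

\subsection*{Our approach}
An invariant density is naturally a homogeneous function of degree $-d-1$ on a cone in $\R^{d+1}$. We evaluate it at integer points, which the algorithm maps to integer points. The invariance equation then becomes a conservation law for a flow on $\Z^{d+1}$. The amount that crosses the level $x_0=N$ is a Riemann sum for Rohlin's entropy integral, so this integral equals the total amount lost by the flow.

As in Pick's theorem, we give weight $1/2$ to points on a facet. With this choice nothing is lost on facets, and all losses occur in codimension two. For $d=2$ they occur on finitely many rays, and summing along a ray produces $\zeta(3)$.

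The idea of running a continued fraction algorithm on integer inputs goes back at least to Heilbronn \cite{Heilbronn}. It underlies dynamical analyses such as \cite{BLV}, in which the entropy enters through the spectrum of a transfer operator. Here we use only the invariance equation.

\subsection*{Outline}
Section~\ref{s:notation} fixes notation and Section~\ref{s:results} collects the results. In Section~\ref{s:natext} we pass from natural extensions to densities and from entropy to an integral. The main formula is proved in Section~\ref{s:flow}. We specialize it to edge splitting algorithms in Section~\ref{s:split} and deduce constancy in Section~\ref{s:constancy}. Section~\ref{s:examples} treats the algorithms of Selmer and Brun, and the last section lists open questions.

\section{Basic Notions and Notation}\label{s:notation}

Throughout, $d\ge2$, $n=d+1$, and points of $\R^n$ are written $x=(x_0,\dots,x_d)$. We denote the Euclidean norm by $|x|$ and the standard pairing by $\langle x,y\rangle$.

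\subsection*{Cells and algorithms}
A \emph{cell} is a closed convex polyhedral cone $C\subset\R^n$ with non-empty interior such that $x_0>0$ on $C\setminus\{0\}$. Its facets need not be rational. We write $\Delta(C)=\{x\in C\mid x_0=1\}$, and equip this polytope with the measure $dx=dx_1\cdots dx_d$. Let $F(C)$ be the union of the faces of $C$ of codimension at least two.

An \emph{algorithm} consists of a finite set of \emph{states} and a finite set $\mathscr{B}$ of \emph{branches}. Each branch $b$ has a source state $b^-$, a target state $b^+$, a cell $C_b$ and a matrix $A_b\in\mathrm{GL}_n(\Z)$. We require that cells with the same source have disjoint interiors, and that
\[
A_b^{-1}C_b\subseteq X_{b^+},\qquad\text{where}\quad X_s:=\bigcup_{b^-=s}C_b .
\]
The associated map is
\[
T(x,b^-):=(A_b^{-1}x,\,b^+)\qquad(x\in C_b).
\]
It is defined almost everywhere and acts on rays, each of which we represent by its point with $x_0=1$. Algorithms without memory have a single state. Put
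\[
\Delta_b:=\Delta(C_b),\qquad F_b:=F(C_b),\qquad \ell_b(x):=(A_b^{-1}x)_0 .
\]
The linear form $\ell_b$ is positive on $\Delta_b$, and the Jacobian of $T$ there is $\ell_b^{-n}$. We call $T$ \emph{convergent} if, outside a null set, a point is determined by the sequence of branches along its orbit.

\subsection*{Invariant densities}
Let $f_b:C_b\to[0,\infty]$, $b\in\mathscr{B}$, be homogeneous of degree $-n$, and let $g_b$ be the extension of $f_b$ by zero to $\R^n$. Let $\nu$ be the measure with density $f_b$ on $\Delta_b\times\{b^-\}$. By homogeneity, $\nu$ is $T$-invariant if and only if, for each state $s$,
\begin{equation}\label{e:inv}
\sum_{b^-=s}g_b(x)=\sum_{b^+=s}g_b(A_bx)\qquad\text{for almost all }x\in\R^n .
\end{equation}
We then call $(f_b)$ an \emph{invariant density}. We do not normalize it. When $\nu$ is finite, its \emph{Rohlin integral} is
\[
\mathcal{R}(T):=\int\log|\mathrm{Jac}\,T|\,d\nu=n\sum_{b\in\mathscr{B}}\int_{\Delta_b}f_b(x)\log\frac1{\ell_b(x)}\,dx .
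\]

Densities of continued fraction maps usually have poles. We call a homogeneous function $f:C\to[0,\infty]$ of degree $-n$ \emph{tame} if it is finite and continuous on $C\setminus F(C)$ and has a measurable majorant $m$ on $C$, homogeneous of degree $-n$, such that
\begin{itemize}
\item $\int_{\Delta(C)}m^p\,dx<\infty$ for some $p>1$;
\item $f(x)\le m(x')$ whenever $x\in\Z^n\cap C\setminus F(C)$, $x'\in C$ and $|x'-x|\le1$.
\end{itemize}
For instance, $f$ is tame if it is continuous on $\Delta(C)$: take $m(x)=K|x|^{-n}$ with $K$ large. An invariant density is tame if each $f_b$ is. Branches may be subdivided, so densities with jumps along hyperplanes are allowed.

\subsection*{Natural extensions, fibers, mass}
Suppose that each branch is given a Borel cone $D_b\subset\R^n$, its \emph{fiber}, with $\langle x,y\rangle\ge0$ on $C_b\times D_b$. Set
\[
\Omega:=\bigcup_bC_b\times D_b\times\{b^-\},\qquad \mathcal{T}(x,y,b^-):=(A_b^{-1}x,\ {}^t\!A_b\,y,\ b^+),
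\]
and
\begin{equation}\label{e:fiber}
f_b(x):=n\Leb\{y\in D_b\mid\langle x,y\rangle\le1\},\qquad\mu(\Omega):=\sum_b\int_{\Delta_b}f_b(x)\,dx .
\end{equation}
In the coordinates $x_0=y_0=1$, the measure $\mu$ has density $(1+x_1y_1+\dots+x_dy_d)^{-n}$, so this normalization agrees with that of \eqref{e:KSS}.

We call $\Omega$ a \emph{geometric natural extension} of $T$ if $0<\mu(\Omega)<\infty$ and $\mathcal{T}$ is a bijection of $\Omega$ up to null sets. Minimality of the extension will not be needed. It has \emph{rational fibers} if each $D_b$ is a finite union, with disjoint interiors, of simplicial cones spanned by integer vectors. The entropy $h(T)$ always refers to the probability measure proportional to $\nu$.

\subsection*{Skeletons and half weights}
A \emph{skeleton} assigns to each state $s$ a finite union $V_s$ of closed convex polyhedral cones of codimension at least two, in such a way that
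\[
F_b\subseteq V_{b^-}\cap A_bV_{b^+}\qquad\text{for all }b .
\]
Skeletons exist: one may take every $V_s$ equal to $\bigcup_b(F_b\cup A_b^{-1}F_b)$. Given a skeleton, put
\[
P_b:=A_bV_{b^+}\setminus V_{b^-},\qquad Q_b:=V_{b^-}\setminus A_bV_{b^+}.
\]
Both sets avoid $F_b$. For $x\notin F_b$, define
\[
\bar g_b(x):=\begin{cases}f_b(x)&\text{if $x$ is in the interior of $C_b$,}\\ \tfrac12f_b(x)&\text{if $x$ is on the boundary of $C_b$,}\\ 0&\text{if }x\notin C_b .\end{cases}
\]

\section{Results}\label{s:results}

The statements below concern $\mathcal{R}(T)$. We show in Section~\ref{s:natext} that a geometric natural extension with rational fibers gives a tame invariant density. We also show there that a convergent algorithm with a tame density given by \eqref{e:fiber} satisfies
\begin{equation}\label{e:Rh}
\mathcal{R}(T)=h(T)\,\mu(\Omega).
\end{equation}

Our first theorem is the two-dimensional form of \eqref{e:KSS}. It makes no rationality assumption on the cells.

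\begin{Thm}\label{t:zeta3}
Let $d=2$, and let $T$ have a geometric natural extension with rational fibers. Then $\mathcal{R}(T)$ is a rational multiple of $\zeta(3)$. In particular, if $T$ is convergent, then
\[
h(T)\,\mu(\Omega)\in\zeta(3)\,\mathbb{Q}.
\]
\end{Thm}

Along a synchronizing interval of the $\alpha$-continued fractions, the fibers of $\Omega_\alpha$ are fixed and only the cuts between them move; see \cite{KSS}. The next theorem, proved in Section~\ref{s:constancy}, establishes the constancy predicted by Luzzi and Marmi for such deformations in every dimension.

\begin{Thm}\label{t:constant}
Fix the states, the branches, the matrices $A_b$, cells $\widehat C_b$, and tame functions $f_b$ on $\widehat C_b$. For $\alpha$ in an interval $I$, let $C_b^\alpha$ be cut out of $\widehat C_b$ by finitely many inequalities $w_\alpha(x)\ge0$, where the linear forms $w_\alpha$ are non-zero and have coefficients polynomial in $\alpha$. Suppose that, for each $\alpha\in I$, the $C_b^\alpha$ are the cells of an algorithm $T_\alpha$ for which the restrictions of the $f_b$ form an invariant density. Then $\mathcal{R}(T_\alpha)$ is independent of $\alpha$.
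\end{Thm}

For families obtained by inducing one fixed system, such as the singularizations of \cite{Schratzberger}, constancy follows from Abramov's formula \cite{Abramov}. Theorem~\ref{t:constant} assumes no such common system.

Both theorems rest on the following formula, which is proved together with Theorem~\ref{t:zeta3} in Section~\ref{s:flow}. It applies to every tame density, whatever the shape of the fibers, and also when no geometric natural extension exists.

\begin{Thm}\label{t:formula}
For any algorithm, any tame invariant density and any skeleton,
\begin{equation}\label{e:formula}
\mathcal{R}(T)=n\sum_{b\in\mathscr{B}}\bigg(\sum_{x\in P_b\cap\Z^n}\bar g_b(x)-\sum_{x\in Q_b\cap\Z^n}\bar g_b(x)\bigg),
\end{equation}
and all these series converge. If $d=2$, then
\begin{equation}\label{e:formula2}
\mathcal{R}(T)=3\,\zeta(3)\sum_{b\in\mathscr{B}}\bigg(\sum_{x\in P_b\ \mathrm{primitive}}\bar g_b(x)-\sum_{x\in Q_b\ \mathrm{primitive}}\bar g_b(x)\bigg),
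\end{equation}
where the sums, taken over primitive integer vectors, are finite.
\end{Thm}

The formula is especially simple for algorithms that compare two coordinates at each step. Call $T$ \emph{edge splitting} if the following hold.
\begin{itemize}
\item Each $X_s$ is spanned by a basis $u^s_0,\dots,u^s_d$ of $\Z^n$.
\item In the coordinates $x=\sum k_iu^s_i$, the state $s$ is the source of exactly two branches, with cells $X_s\cap\{k_0\ge k_1\}$ and $X_s\cap\{k_0\le k_1\}$.
\item We have $A_b^{-1}C_b=X_{b^+}$ for every $b$.
\end{itemize}
Let $J_s$ be the set of $x\in X_s$ such that $k_0=k_1>0$ and exactly one of $k_2,\dots,k_d$ vanishes. By \eqref{e:inv}, the density at the state $s$ is $\rho_s(x):=\sum_{b^+=s}f_b(A_bx)$. In the tame case it is continuous on $X_s\setminus F(X_s)$.

\begin{Thm}\label{t:split}
For an edge splitting algorithm with a tame invariant density,
\[
\mathcal{R}(T)=\frac n2\sum_s\sum_{x\in J_s\cap\Z^n}\rho_s(x).
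\]
If $d=2$, this equals $\frac32\,\zeta(3)\sum_s\rho_s(u_0^s+u_1^s)$.
\end{Thm}

Thus the entropy of a convergent two-dimensional edge splitting algorithm with a tame density is determined by one value of the normalized density for each state. Theorem~\ref{t:split} is proved in Section~\ref{s:split}.

\section{Natural extensions and entropy}\label{s:natext}

\begin{Lem}\label{l:density}
For a geometric natural extension, the functions \eqref{e:fiber} form an invariant density.
\end{Lem}

\begin{proof}
Bijectivity of $\mathcal{T}$ gives, for each $s$ and almost all $(x,y)$,
\[
\sum_{b^-=s}\one_{C_b\times D_b}(x,y)=\sum_{b^+=s}\one_{C_b\times D_b}\big(A_bx,\ {}^t\!A_b^{-1}y\big).
\]
Integrate over $\{y\mid\langle x,y\rangle\le1\}$. Since $\langle A_bx,{}^t\!A_b^{-1}y\rangle=\langle x,y\rangle$ and $|\det A_b|=1$, we obtain \eqref{e:inv}.
\end{proof}

\begin{Lem}\label{l:tame}
If $D_b$ is a rational fiber and $\int_{\Delta_b}f_b<\infty$, then $f_b$ is tame. Moreover, $f_b$ takes rational values on $\Z^n\cap C_b\setminus F_b$.
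\end{Lem}

\begin{proof}
We may assume that $D_b$ is spanned by independent integer vectors $v_0,\dots,v_d$. The set in \eqref{e:fiber} is then the simplex with vertices $0$ and $v_i/\langle x,v_i\rangle$. This gives the well-known expression (see \cite{Mercat}, where it is attributed to Veech)
\begin{equation}\label{e:Veech}
f_b(x)=\frac{|\det(v_0,\dots,v_d)|}{d!\,\prod_{i=0}^d\langle x,v_i\rangle}\,.
\end{equation}
Each form $\langle\cdot,v_i\rangle$ is non-negative on $C_b$, so its zero set in $C_b$ is a proper face. This face is not a facet, because $f_b$ is integrable. Hence all the forms are positive on $C_b\setminus F_b$, and $f_b$ is continuous there.

At an integer point $x$ of $C_b\setminus F_b$, each $\langle x,v_i\rangle$ is an integer that is at least $1$. So $f_b(x)$ is rational, and $\langle x',v_i\rangle\le(1+|v_i|)\langle x,v_i\rangle$ whenever $|x'-x|\le1$. A constant multiple of $f_b$ therefore serves as $m$, provided that $f_b\in L^p(\Delta_b)$ for some $p>1$.

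To verify this, consider a simplex of the barycentric subdivision of $\Delta_b$. Its vertices $z_0,\dots,z_d$ are the barycenters of faces $G_0\subset\dots\subset G_d$. Write its points as $\sum t_jz_j$ with $\sum t_j=1$, and introduce $r\in(0,1)^d$ by $t_k+\dots+t_d=r_1\cdots r_k$. Then $dx$ is a constant multiple of $\prod r_j^{d-j}\,dr$.

A linear form that is non-negative on $\Delta_b$ vanishes at $z_j$ if and only if it vanishes on $G_j$. Each $\langle\cdot,v_i\rangle$ is thus positive exactly at $z_k,\dots,z_d$ for some $k$, and so is comparable to $r_1\cdots r_k$. It follows that $f_b$ is comparable to a monomial $\prod r_j^{-a_j}$. Integrability means that $a_j<d-j+1$ for all $j$. These inequalities persist when $a_j$ is replaced by $pa_j$ with $p>1$ close to $1$.
\end{proof}

\begin{Lem}\label{l:Rohlin}
Let $T$ be convergent, with a non-zero tame invariant density. Then $\mathcal{R}(T)$ is the product of $h(T)$ and the total mass of $\nu$. In particular, \eqref{e:Rh} holds.
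\end{Lem}

\begin{proof}
The finite partition into branches is a one-sided generator. By Rohlin's formula \cite{Rohlin}, the entropy is then the mean of the logarithm of the Jacobian of $T$ with respect to $\nu$. If $f$ denotes the density of $\nu$, this Jacobian is $|\mathrm{Jac}\,T|\cdot(f\circ T)/f$. Since $f\in L^p$ for some $p>1$, the function $\log f$ is $\nu$-integrable. The integrals of $\log f\circ T$ and $\log f$ cancel by invariance.
\end{proof}

\section{The flow of integer points}\label{s:flow}

In this section we fix an algorithm, a tame invariant density and a skeleton. Equation~\eqref{e:inv} holds only almost everywhere. Our first lemma turns it into a pointwise identity off the skeleton.

\begin{Lem}\label{l:pointwise}
For every state $s$ and every $x\in\R^n\setminus V_s$,
\begin{equation}\label{e:pointwise}
\sum_{b^-=s}\bar g_b(x)=\sum_{b^+=s}\bar g_b(A_bx).
\end{equation}
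\end{Lem}

\begin{proof}
Let $z\notin F_b$, and let $E$ be an ellipsoid centered at the origin. Near $z$, the cell $C_b$ is empty, is everything, or is a half-space bounded by a hyperplane through $z$. Such a hyperplane bisects $z+rE$. By continuity of $f_b$, the mean of $g_b$ over $z+rE$ therefore tends to $\bar g_b(z)$ as $r\to0$, whatever the choice of $E$.

Since $x\notin V_s$, we have $x\notin F_b$ if $b^-=s$, and $A_bx\notin F_b$ if $b^+=s$. Average \eqref{e:inv} over the ball of radius $r$ about $x$. The image of this ball under $A_b$ is an ellipsoid centered at $A_bx$, so letting $r\to0$ gives \eqref{e:pointwise}.
\end{proof}

The next estimate shows that the poles of the density do no harm.

\begin{Lem}\label{l:thin}
Let $f$ be tame on a cell $C$, let $H$ be a hyperplane through the origin, and let $0<a<a'$. There are $K,\theta>0$ such that, for all $N\ge1$ and $\eta\ge0$,
\[
\sum_{\substack{x\in\Z^n\cap C\setminus F(C)\\ aN\le x_0\le a'N,\ \dist(x,H)\le\eta N}}f(x)\le K\Big(\eta+\frac1N\Big)^\theta .
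\]
In particular, the sum of $f$ over $\Z^n\cap H\cap C\setminus F(C)$ converges.
\end{Lem}

\begin{proof}
Let $B=\{z\in C\mid|z|\le1\}$, a set of positive volume. For each $x$ in the sum we have $x+B\subset C$, and tameness gives $f(x)\Leb(B)\le\int_{x+B}m$.

No point lies in more than $3^n$ of the sets $x+B$. Their union consists of points $ru$ with $aN\le r\le(a'+1)N$ and $u$ in
\[
Y:=\big\{u\in\Delta(C)\mid\dist(u,H)\le(\eta+1/N)/a\big\}.
\]
As $m$ is homogeneous of degree $-n$, its integral over this union is at most $\log\frac{a'+1}{a}\int_Ym$. The measure of $Y$ is $O(\eta+1/N)$, so H\"older's inequality gives the bound with $\theta=1-1/p$. For the last assertion, take $\eta=0$, $a=1$, $a'=2$, and sum over $N=1,2,4,\dots$.
\end{proof}

\begin{Lem}\label{l:Riemann}
Let $W_b=V_{b^-}\cup A_bV_{b^+}$. Then
\[
\lim_{N\to\infty}\sum_{x\in\Z^n\setminus W_b}\bar g_b(x)\big(\one_{\ell_b(x)\le N}-\one_{x_0\le N}\big)=\int_{\Delta_b}f_b(u)\log\frac1{\ell_b(u)}\,du .
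\]
\end{Lem}

\begin{proof}
Put $\phi(x)=\bar g_b(x)(\one_{\ell_b(x)\le1}-\one_{x_0\le1})$ for $x\notin W_b$, and $\phi=0$ on $W_b$. By homogeneity, the sum in question is $N^{-n}\sum_{x\in\Z^n}\phi(x/N)$. The ratio $\ell_b(x)/x_0$ is bounded above and below on $C_b\setminus\{0\}$, so $\phi$ is supported in a set $C_b\cap\{a\le x_0\le a'\}$ with $a>0$. Writing $x=ru$ with $u\in\Delta_b$, we find
\[
\int_{\R^n}\phi=\int_{\Delta_b}f_b(u)\int_1^{1/\ell_b(u)}\frac{dr}r\,du=\int_{\Delta_b}f_b(u)\log\frac1{\ell_b(u)}\,du .
\]

Choose finitely many hyperplanes through the origin whose union contains $W_b$, and let $U_\eta$ be the $\eta$-neighborhood of this union. Since $F_b\subseteq W_b$, the function $\phi\one_{\R^n\setminus U_\eta}$ is bounded. It has compact support and is continuous off finitely many hyperplanes, so its Riemann sums converge to its integral.

By Lemma~\ref{l:thin}, the points with $x/N\in U_\eta$ contribute $O((\eta+1/N)^\theta)$ to the sum. The integral of $|\phi|$ over $U_\eta$ tends to zero with $\eta$. Letting first $N\to\infty$ and then $\eta\to0$ proves the lemma.
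\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:formula}}]
The sets $P_b$ and $Q_b$ avoid $F_b$ and lie in finitely many hyperplanes. The series in \eqref{e:formula} therefore converge, by Lemma~\ref{l:thin}.

Sum \eqref{e:pointwise} over all states $s$ and all $x\in\Z^n\setminus V_s$ with $x_0\le N$. Only finitely many terms are non-zero. On the right, take $A_bx$ as the new variable; this is legitimate because $A_b$ permutes $\Z^n$. With all sums over integer points, we get
\[
\sum_b\sum_{\substack{x\notin V_{b^-}\\ x_0\le N}}\bar g_b(x)=\sum_b\sum_{\substack{x\notin A_bV_{b^+}\\ \ell_b(x)\le N}}\bar g_b(x).
\]
The complement of $V_{b^-}$ is the disjoint union of $\R^n\setminus W_b$ and $P_b$. The complement of $A_bV_{b^+}$ is the disjoint union of $\R^n\setminus W_b$ and $Q_b$. Hence
\[
\sum_b\sum_{x\notin W_b}\bar g_b(x)\big(\one_{\ell_b(x)\le N}-\one_{x_0\le N}\big)=\sum_b\bigg(\sum_{\substack{x\in P_b\\ x_0\le N}}\bar g_b(x)-\sum_{\substack{x\in Q_b\\ \ell_b(x)\le N}}\bar g_b(x)\bigg).
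\]
By Lemma~\ref{l:Riemann}, the left side tends to $\mathcal{R}(T)/n$ as $N\to\infty$. This proves \eqref{e:formula}.

If $d=2$, then $P_b$ and $Q_b$ are finite unions of open rays. An irrational ray contains no integer point. The integer points of a rational ray are the positive multiples $kx$ of its primitive vector $x$, and $\bar g_b(kx)=k^{-3}\bar g_b(x)$. This gives \eqref{e:formula2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:zeta3}}]
By Lemmas~\ref{l:density} and~\ref{l:tame}, the functions \eqref{e:fiber} form a tame invariant density, and each of the finitely many terms in \eqref{e:formula2} is rational. The statement on entropy follows from Lemma~\ref{l:Rohlin}.
\end{proof}

In higher dimension, the formula still restricts the arithmetic nature of the product.

\begin{Cor}\label{c:conical}
Let $T$ have rational cells and a geometric natural extension with rational fibers. Then $\mathcal{R}(T)$ is a rational linear combination of convergent series
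\[
\sum_{x\in\sigma\cap\Z^n}\ \prod_{i=0}^d\frac1{\langle x,v_i\rangle}\,,
\]
where $\sigma$ is a relatively open rational cone of dimension at most $d-1$ and the $v_i$ are integer vectors whose pairing with $\sigma$ is positive.
\end{Cor}

\begin{proof}
Choose a rational skeleton. Decompose $P_b\cap C_b$ and $Q_b\cap C_b$ into relatively open rational cones, each contained in the interior or in the boundary of $C_b$. Then insert \eqref{e:Veech} into \eqref{e:formula}.
\end{proof}

\begin{Rmk}
Series of this form are called conical zeta values. Terasoma \cite{Terasoma} shows that they are linear combinations of cyclotomic multiple zeta values, with coefficients in a cyclotomic field.
\end{Rmk}

\section{Edge splitting algorithms}\label{s:split}

For these algorithms, one can choose the skeleton so that no negative terms occur in \eqref{e:formula}.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:split}}]
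Let $V_s=F(X_s)\cup J_s$. This is the union of $F(X_s)$ and the closed cones $X_s\cap\{k_0=k_1,\ k_i=0\}$, $2\le i\le d$, which have codimension two.

Let $b^-=s$. The cell $C_b$ is simplicial, with coordinates
\[
|k_0-k_1|,\quad\min(k_0,k_1),\quad k_2,\ \dots,\ k_d .
\]
The number of zeros in this list equals the number of zeros among $k_0,\dots,k_d$, except that it is larger by one when $k_0=k_1>0$. Therefore $V_s\cap C_b=F_b$. Since $C_b=A_bX_{b^+}$, we also have $A_bV_{b^+}=F_b\cup A_bJ_{b^+}$, and $A_bJ_{b^+}\subset\partial C_b\setminus F_b$.

It follows that $(V_s)$ is a skeleton, that $Q_b$ does not meet $C_b$, and that $P_b=A_bJ_{b^+}$. On $P_b$ we have $\bar g_b=\frac12f_b$. Now \eqref{e:formula} reads
\[
\mathcal{R}(T)=\frac n2\sum_s\sum_{x\in J_s\cap\Z^n}\ \sum_{b^+=s}f_b(A_bx)=\frac n2\sum_s\sum_{x\in J_s\cap\Z^n}\rho_s(x).
\]
For $d=2$, the set $J_s$ is the open ray through the primitive vector $u_0^s+u_1^s$.
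\end{proof}

\section{Constancy along a deformation}\label{s:constancy}

As a function of $\alpha$, the Rohlin integral is visibly continuous. The right side of \eqref{e:formula}, however, can change only by jumps, which occur when a cut passes through an integer point. We show that these two descriptions force constancy.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:constant}}]
Write $\mathcal{R}(\alpha)=\mathcal{R}(T_\alpha)$. The indicator function of $C_b^\alpha$ converges almost everywhere to that of $C_b^{\alpha_0}$ as $\alpha\to\alpha_0$. Hence $\mathcal{R}(\alpha)$ is continuous, by dominated convergence.

A cell contains a half-ball centered at one of its points if and only if that point lies in no face of codimension two or more. Thus $C_b^\alpha\cap F(\widehat C_b)\subseteq F(C_b^\alpha)$, and the restriction of $f_b$ to $C_b^\alpha$ is tame.

Let $\mathscr{H}$ be the finite list of the forms $w_\alpha$ that define the cells $C_b^\alpha$, including the constant forms that define $\widehat C_b$, together with the compositions $w_\alpha\circ A_b$. Let $V^\alpha$ be the union of the common kernels of those pairs in $\mathscr{H}$ that are linearly independent at the parameter $\alpha$. Used at every state, $V^\alpha$ is a skeleton for $T_\alpha$. By Theorem~\ref{t:formula},
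\[
\mathcal{R}(\alpha)=\sum_{x\in\Z^n}c_x(\alpha),
\]
where $c_x(\alpha)$ collects the terms of \eqref{e:formula} at the point $x$. We have the bound
\[
|c_x(\alpha)|\le M(x):=n\sum_{b\,:\,x\in\widehat C_b\setminus F(\widehat C_b)}f_b(x),
\]
which is independent of $\alpha$.

For fixed $x$, the value $c_x(\alpha)$ is determined by the signs of finitely many polynomials in $\alpha$. These are $w_\alpha(x)$ and $w_\alpha(A_b^{-1}x)$, for $w\in\mathscr{H}$ and $b\in\mathscr{B}$, and the $2\times2$ minors of the pairs in $\mathscr{H}$. Let $Z_x$ be the set of zeros in $I$ of those among them that do not vanish identically. Then $c_x$ is constant on each component of $I\setminus Z_x$, and $\#Z_x\le L$ for some $L$ independent of $x$. Let $Z$ be the countable set $\bigcup_xZ_x$. The total variation of $c_x$ on $I\setminus Z$ is at most $2LM(x)$.

Fix $\alpha_0\in I$, and let $U$ be the union of the kernels of the forms $w_{\alpha_0}$ and $w_{\alpha_0}\circ A_b^{-1}$. Suppose that $\alpha\notin Z$ and $c_x(\alpha)\ne0$. Then $x$ lies in $V^\alpha$ or in some $A_bV^\alpha$, so one of the polynomials $w_\alpha(x)$, $w_\alpha(A_b^{-1}x)$ vanishes at $\alpha$. It must vanish identically, whence $x\in U$. Consequently,
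\[
\mathcal{R}(\alpha)=\sum_{x\in U\cap\Z^n}c_x(\alpha)\quad(\alpha\in I\setminus Z),\qquad\sum_{x\in U\cap\Z^n}M(x)<\infty,
\]
where the convergence follows from Lemma~\ref{l:thin}.

Given $\epsilon>0$, choose a finite set $E\subset U\cap\Z^n$ such that the sum of $M$ over the remaining integer points of $U$ is less than $\epsilon$. The tail $\tau=\sum_{x\in U\cap\Z^n\setminus E}c_x$ has total variation at most $2L\epsilon$ on $I\setminus Z$.

Let $\beta<\beta'$ lie in $I$, and cut $[\beta,\beta']$ at the finitely many points of $\bigcup_{x\in E}Z_x$. In the interior of each piece, $\mathcal{R}-\tau$ is constant off $Z$. As $\mathcal{R}$ is continuous, its increment over the piece is at most the variation of $\tau$ there. Adding these bounds gives $|\mathcal{R}(\beta')-\mathcal{R}(\beta)|\le2L\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\section{The algorithms of Selmer and Brun}\label{s:examples}

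We illustrate the formulas on two classical algorithms, whose densities are well known; see \cite{AN,AL,Schweiger}. In dimension two both are convergent \cite{Schweiger}. The resulting values can also be found by direct integration, as Baldwin \cite{Baldwin} did in the case of Selmer's algorithm.

\begin{Ex}\label{ex:Selmer}
Selmer's algorithm replaces $x_0$ by $x_0-x_d$ and sorts the coordinates. It acts on
\[
X=\{x_0\ge x_1\ge\dots\ge x_d,\ x_{d-1}+x_d\ge x_0\}.
\]
This cell is spanned by $u_0=(1,\dots,1,0)$, $u_1=(1,\dots,1)$, and the vectors $u_j=(2,\dots,2,1,\dots,1)$ with $j-1$ entries equal to $2$, for $2\le j\le d$. The two branches are separated by $k_0-k_1=x_0-2x_d=0$, and the algorithm is edge splitting. The positive orthant is the fiber of a geometric natural extension, so $\rho(x)=1/(d!\,x_0\cdots x_d)$.

For $d=2$, we have $u_0+u_1=(2,2,1)$ and $\rho(2,2,1)=1/8$. Theorem~\ref{t:split} yields
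\[
h(T)\,\mu(\Omega)=\frac3{16}\,\zeta(3).
\]
Since $\mu(\Omega)=\frac12\int_{1/2}^1\log\frac u{1-u}\,\frac{du}u=\pi^2/24$, the entropy is $9\zeta(3)/(2\pi^2)$.
\end{Ex}

\begin{Ex}\label{ex:Brun}
Brun's algorithm for $d=2$ replaces $x_0$ by $x_0-x_1$ and sorts. It acts on $X=\{x_0\ge x_1\ge x_2\ge0\}$, with cells $C_b=A_bX$, where
\[
A_0x=(x_0+x_1,x_1,x_2),\quad A_1x=(x_0+x_1,x_0,x_2),\quad A_2x=(x_0+x_2,x_0,x_1).
\]
The cone $D=\{y\ge0\mid y_2\le y_0\}$ is the union of the three cones ${}^t\!A_bD$, which have disjoint interiors. It is thus the fiber of a geometric natural extension, with density $f(x)=1/(2x_0x_1(x_0+x_2))$.

As a skeleton, take the rays through $(1,0,0)$, $(1,1,0)$, $(1,1,1)$, $(2,1,0)$ and $(2,1,1)$. Then $Q_b$ does not meet $C_b$, and $P_b$ consists of the rays through $A_b(2,1,0)$ and $A_b(2,1,1)$, which lie on facets of $C_b$. These points and the values of $f$ are
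\[
\begin{array}{c|cc|cc|cc}
x&(3,1,0)&(3,1,1)&(3,2,0)&(3,2,1)&(2,2,1)&(3,2,1)\\ \hline
f(x)&1/18&1/24&1/36&1/48&1/24&1/48
\end{array}
\]
The six values add up to $5/24$, so \eqref{e:formula2} gives
\[
h(T)\,\mu(\Omega)=\frac5{16}\,\zeta(3).
\]
Here $\mu(\Omega)=\frac12\int_0^1\log(1+u)\,\frac{du}u=\pi^2/24$, and the entropy is $15\zeta(3)/(2\pi^2)$.
\end{Ex}

\begin{Rmk}
One should not expect Theorem~\ref{t:zeta3} to hold for $d=3$ with $\zeta(4)$ in place of $\zeta(3)$. For Selmer's algorithm with $d=3$, the set $J$ consists of two open planar cones, and Theorem~\ref{t:split} gives
\[
\mathcal{R}(T)=\sum_{0<k<N}\Big(\frac1{6N^2(N+k)^2}+\frac1{12N^3(N+k)}\Big).
\]
Direct integration gives $\mathcal{R}(T)=\frac19\int_0^1\log^3(1+t)\,\frac{dt}t$. The classical evaluation of this integral involves $\mathrm{Li}_4(1/2)$ and $\zeta(3)\log2$. We do not prove that its ratio to $\zeta(4)$ is irrational.
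\end{Rmk}

\section{Open questions}

The following problems mark the limits of the present results.

\begin{itemize}
\item Decide whether Theorem~\ref{t:zeta3} holds for fractal fibers. For a tame density, \eqref{e:formula2} reduces this to the rationality of a finite signed sum of areas of fibers.

\item In Examples~\ref{ex:Selmer} and~\ref{ex:Brun}, the product is an integer multiple of $\zeta(3)/16$. Determine whether the denominators in Theorem~\ref{t:zeta3} are bounded and, if so, interpret the resulting integer.

\item Extend Theorem~\ref{t:constant} to families in which the fibers also vary.

\item Find a version of Theorem~\ref{t:formula} for infinite invariant measures or infinitely many branches, so as to include the Jacobi--Perron algorithm.
\end{itemize}

\end{document}
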